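# Perfect fluids exactly coupled to moving inhomogeneities at all cosmological scales

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a Friedmann Universe of arbitrary spatial curvature that contains dust-like inhomogeneities, a cosmological constant and barotropic perfect fluids. A fluid is coupled to the inhomogeneities when its energy density fluctuation is proportional to the gravitational potential. Such fluids were previously selected at late times and small scales, with peculiar velocities neglected. We remove these three restrictions and derive a necessary and sufficient condition for coupling in the full linearized Einstein equations. We apply it to constant equation of state parameters, the CPL model and the Chaplygin gas. We then construct a family of stable, causal coupled fluids, including dark energy models, which accumulate around galaxies and give an exact Yukawa potential. For any other fluid with positive enthalpy and positive squared sound speed, an initially hydrostatic state stays coupled up to an error of sharp order $k^{-2}$, where $k$ is the wavenumber.

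## I. Introduction

Dark energy and dark matter dominate the present Universe, and barotropic perfect fluids are among the simplest models proposed for them. Such a fluid does not stay homogeneous. Galaxies and their groups perturb it, and it changes their gravitational field in return. One would like to know when this mutual influence reduces to a closed law for the gravitational potential $\Phi$.

Within the mechanical approach [1], which drops peculiar velocities, this question was studied in [2–4] and answered by Zhuk [5]. When the fluid induces no additional radiation fluctuation, his coupled fluids obey $\delta\varepsilon=E(a)\Phi$, where

$$E=\frac{\bar A}{a^2}+o(a^{-3}),\qquad \lambda_{\rm mech}^{-2}=\frac{\kappa\bar A}{2}-3\mathcal K . \tag{1.1}$$

Here $a$ is the scale factor, $\mathcal K$ is the spatial curvature, $\kappa=8\pi G_N$ (we set $c=1$), and $\lambda_{\rm mech}$ is the comoving Yukawa range. His two examples are the fluid with equation of state (EoS) parameter $w=-1/3$ and a Chaplygin gas. In both, the squared sound speed tends to $-1/3$, so short waves are unstable. The extension to nonzero velocities and all scales was posed in [5] as an open problem.

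The cosmic screening approach [6–9] subsequently gave Helmholtz equations valid at all scales, but the velocities and the fluid fluctuations remain in them as sources to be determined. For fluids with constant $w$, the velocities were found to modify the potential [10]. For the $\Lambda$CDM model, Hahn and Paranjape [11] and Canay and Eingorn [12] eliminated the velocities by using the factorization of $\Phi$ into functions of time and position; see [13] for curved space. Pressure generally destroys this factorization. The relation $\delta\varepsilon\propto\Phi$ is then known only as a quasi-static approximation inside the sound horizon [14, 15].

Our aim is to determine exactly which fluids are coupled when velocities are retained. In Sec. II we derive the master equations and the coupling condition. Secs. III, IV and V apply it to constant $w$, the CPL model and the Chaplygin gas. In Sec. VI we construct stable coupled fluids. Sec. VII gives the gravitational potential and the transition to (1.1). In Sec. VIII we bound deviations from the coupled state, and Sec. IX summarizes the results. Throughout, "exact" refers to the linearized equations.

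## II. Scalar perturbations

The Universe contains dust with average comoving mass density $\bar\rho_c>0$, a cosmological constant $\Lambda$, and non-interacting fluids with smooth EoS $p_I(\varepsilon_I)$. Radiation may be one of these fluids. A prime denotes $d/d\eta$, where $\eta$ is conformal time, and $\mathcal H=a'/a>0$. On the time interval considered, we assume that the background quantities $h_I=\varepsilon_I+p_I$ and $c_I^2=dp_I/d\varepsilon_I$ do not vanish. We define

$$M=\frac{\kappa\bar\rho_c}{2},\qquad P_I=\frac{\kappa a^3h_I}{2},\qquad s_I=\frac{1+3c_I^2}{a\,c_I^2}.$$

The background equations are

$$3(\mathcal H^2+\mathcal K)=\Big(\Lambda+\kappa\sum\varepsilon_I\Big)a^2+\frac{2M}{a},\qquad 
\mathcal H^2-\mathcal H'+\mathcal K=\frac{M+\sum P_I}{a},\qquad P_I'=-3c_I^2\mathcal HP_I . \tag{2.1}$$

We use the metric $ds^2=a^2[(1+2\Phi)d\eta^2-(1-2\Phi)d\ell^2]$. Let $v$ and $v_I$ be the velocity potentials of the dust and the fluids. The linearized Einstein and conservation equations read [8, 16]

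$$\Delta\Phi+3\mathcal K\Phi-3\mathcal H(\Phi'+\mathcal H\Phi)=\frac{\kappa a^2}{2}\Big(\frac{\delta\rho_c+3\bar\rho_c\Phi}{a^3}+\sum\delta\varepsilon_I\Big), \tag{2.2}$$

$$\Phi'+\mathcal H\Phi=-\frac1a\Big(Mv+\sum P_Iv_I\Big), \tag{2.3}$$

$$\Phi''+3\mathcal H\Phi'+(2\mathcal H'+\mathcal H^2-\mathcal K)\Phi=\frac{\kappa a^2}{2}\sum c_I^2\delta\varepsilon_I, \tag{2.4}$$

$$\delta\rho_c'=-\bar\rho_c\Delta v,\qquad (av)'=-a\Phi, \tag{2.5}$$

$$\Big(\frac{\delta\varepsilon_I}{h_I}-3\Phi\Big)'=-\Delta v_I,\qquad (aP_Iv_I)'=-aP_I\Big(\Phi+\frac{c_I^2\delta\varepsilon_I}{h_I}\Big). \tag{2.6}$$

The mechanical approach sets the right-hand side of (2.3) to zero. We keep it, and introduce

$$u=a\Phi,\qquad X_I=\frac{\delta\varepsilon_I}{h_I}+\frac{\Phi}{c_I^2}.$$

The variable $X_I$ measures the departure from hydrostatic equilibrium, and $\delta\varepsilon_I/h_I-3\Phi=X_I-s_Iu$. Using (2.1), Eqs. (2.4), (2.6) and (2.2) give, respectively, our master equations:

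$$(au')'-Mu=a\sum P_Ic_I^2X_I, \tag{2.7}$$

$$\big[aP_I(X_I-s_Iu)'\big]'=aP_Ic_I^2\,\Delta X_I, \tag{2.8}$$

$$\frac\kappa2\delta\rho_c=\Delta u-3\mathcal Hu'-\Big(\frac{3M}{a}-3\mathcal K-\sum\frac{P_I}{ac_I^2}\Big)u-\sum P_IX_I . \tag{2.9}$$

Following [5, 8], we call the fluids *coupled* if there is a solution with $\delta\varepsilon_I=E_I(\eta)\Phi$, for smooth functions $E_I$ and a generic dust distribution. Generic means that, at some instant, $\delta\rho_c$ is not annihilated by any nonzero polynomial in $\Delta$ of degree at most two. Three different wavenumbers suffice for this. So does one point mass, because solutions of such elliptic equations are smooth.

Suppose that the fluids are coupled. Then $X_I=\theta_I(\eta)u$, and (2.7) is an ordinary differential equation in $\eta$ with coefficients independent of position. Hence

$$u=D_1(\eta)\varphi_1(\mathbf r)+D_2(\eta)\varphi_2(\mathbf r),$$

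where $D_1,D_2$ are independent solutions of that equation. Let $V$ be the span of $\varphi_1,\varphi_2$.

Assume that some $\theta_I$ is nonzero on a subinterval. There, (2.8) shows that $D_1\Delta\varphi_1+D_2\Delta\varphi_2\in V$. Taking two instants at which the vectors $(D_1,D_2)$ are independent, we find $\Delta V\subset V$. By (2.9), $\delta\rho_c\in V$ at all times. The characteristic polynomial of $\Delta$ on $V$ then annihilates $\delta\rho_c$, which contradicts genericity.

Therefore all $X_I$ vanish. If $\varphi_1,\varphi_2$ are dependent, we write $u=D\varphi$; otherwise we treat the two terms separately. In either case (2.7) and (2.8) provide a nonzero function $D(\eta)$ such that

$$(aD')'=MD, \tag{2.10}$$

$$Q_I\equiv\big[aP_I(s_ID)'\big]'=0\quad\text{for all }I. \tag{2.11}$$

Conversely, let (2.10) and (2.11) hold, so that $\Gamma_I=aP_I(s_ID)'$ are constants. Define

$$F=3\mathcal HD'+\Big(\frac{3M}{a}-3\mathcal K-\sum\frac{P_I}{ac_I^2}\Big)D . \tag{2.12}$$

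By (2.1) and (2.10), the terms of $F$ without $P_I$ have derivative $-3D'\sum P_I/a$. Writing $D/(ac_I^2)=s_ID-3D/a$, we also find

$$\Big(\frac{P_ID}{ac_I^2}\Big)'=P_I(s_ID)'-\frac{3P_ID'}{a}.$$

Thus

$$F'=-\frac1a\sum\Gamma_I . \tag{2.13}$$

Now take any $\varphi(\mathbf r)$, with zero mean if space is compact, and let $\Delta\psi=\varphi$. Put

$$\Phi=\frac{D\varphi}{a},\qquad \delta\varepsilon_I=-\frac{h_I}{c_I^2}\Phi,\qquad \frac\kappa2\delta\rho_c=D\Delta\varphi-F\varphi,$$

$$v_I=\frac{\Gamma_I\psi}{aP_I},\qquad v=-\frac{aD'\varphi+\psi\sum\Gamma_I}{Ma}. \tag{2.14}$$

Eqs. (2.2) and (2.3) hold by construction. Eq. (2.4) and the second of Eqs. (2.5) follow from (2.10), and the first of Eqs. (2.5) follows from (2.13). Eqs. (2.6) follow from the definition and constancy of $\Gamma_I$. We have proved our main result:

*The fluids are coupled if and only if a nonzero solution of the growth equation (2.10) satisfies (2.11). They are then in exact hydrostatic equilibrium, and (2.14) solves all the equations for an arbitrary spatial profile.*

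For a single fluid, (2.7) shows that a factorized potential forces $X\propto u$. Hence (2.11) is also the precise condition under which the factorization used in [11, 12] survives the addition of a fluid.

In Secs. III–VI we consider one fluid, without additional radiation, and write $c_s^2$ for $c_I^2$. A dot denotes $d/d\ln a$, and we put $Y=\mathcal H^2$ and $f=\dot D/D$. Where $D\ne0$, Eqs. (2.10) and (2.11) become

$$\dot f+f+f^2+\frac{\dot Y}{2Y}f=\frac{M}{aY}, \tag{2.15}$$

$$(2\dot s-3c_s^2s)f=-\ddot s-\Big(1-3c_s^2+\frac{\dot Y}{2Y}\Big)\dot s-\frac{Ms}{aY}. \tag{2.16}$$

Thus a given EoS can be tested by solving (2.16) for $f$ and inserting the result in (2.15).

## III. Perfect fluid with a constant EoS parameter

Let $p=w\varepsilon$ with $w\ne0,-1$. This covers all linear laws $p=w\varepsilon+\text{const}$, since the constant can be absorbed in $\Lambda$. For $w=-1/3$ we have $s=0$, so both solutions of (2.10) satisfy (2.11).

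Now let $w\neq-1/3$, and put $e=\kappa a^2\varepsilon/2\propto a^{-1-3w}$. For $\Phi=D/a$, Eqs. (2.10) and (2.11) read

$$\Phi''+3\mathcal H\Phi'+U\Phi=0,\qquad \Phi''+(1-3w)\mathcal H\Phi'=0, \tag{3.1}$$

where

$$U=\Lambda a^2-2\mathcal K+\frac{\kappa a^2}{2}(\varepsilon-p)=\Lambda a^2-2\mathcal K+(1-w)e. \tag{3.2}$$

Subtraction gives $n\mathcal H\Phi'+U\Phi=0$, with $n=2+3w$. The case $U\equiv0$ occurs only for $w=1$ and $\Lambda=\mathcal K=0$, and then $D=a$ is a solution.

If $U\not\equiv0$, then $n\ne0$ and $\dot\Phi/\Phi=-U/(nY)$. The second of Eqs. (3.1) becomes $Y[\dot U+(1-3w)U]=U(\dot Y/2+U/n)$, that is,

$$\Big(\Lambda a^2-3\mathcal K+\frac{2M}{a}+2e\Big)\big[3(1-w)\Lambda a^2-2(1-3w)\mathcal K-6w(1-w)e\big]
=U\Big[\Lambda a^2-\frac Ma-(1+3w)e+\frac{3U}{n}\Big]. \tag{3.3}$$

The difference of the two sides contains the terms

$$(1-w)(1-12w)\frac{Me}{a},\qquad -\frac{(1-w)(1+3w)(1+9w)}{n}\,e^2 .$$

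All its other terms are multiples of $a^4,a^2,a,1,a^{-1},ea^2$ or $e$.

For the allowed $w$, the power $e/a$ differs from all the others unless $w=-4/3$ or $w=-2$. Hence $w\in\{1,\,1/12,\,-4/3,\,-2\}$. For the last three values, $e^2$ is an isolated power with a nonzero coefficient, which is impossible. For $w=1$, the $a^4$ term gives $\Lambda=0$, and the $1/a$ term then gives $\mathcal K=0$. This contradicts $U\not\equiv0$.

*A fluid with constant $w$ is coupled if and only if $w=-1/3$, or $w=1$ and $\Lambda=\mathcal K=0$.*

The stiff case is absent in the mechanical approach. Growth proportional to $a$ is known for subhorizon modes during kination [17]. The solution found here holds at all scales and through the transition to dust domination.

We next show that $c_s^2\equiv-1/3$ is the only EoS, linear or not, for which both solutions of (2.10) satisfy (2.11). Suppose that both do, and take an interval on which $s\ne0$. By (2.10),

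$$Q=\big[(aPs')'+MPs\big]D+(2Ps'+P's)\,aD',$$

so both coefficients vanish. The second gives $Ps^2=\text{const}$, and the first then states that $1/s$ solves (2.10). The growth rate of this solution is $f=-\dot s/s=-3c_s^2/2$. The definition of $s$ now yields

$$\dot f=-f(1-f)(1-2f).$$

The constant solutions correspond to $c_s^2=0,-2/3,-1/3$, which are all excluded. For the other solutions we may use $f$ as the time variable. Integration and Eq. (2.15), with $\dot Y/2=Y+\mathcal K-(M+P)/a$, give

$$\frac1a\propto\frac{f(1-f)}{(1-2f)^2},\qquad \frac Pa\propto\frac{f}{1-f},\qquad (1+4f-2f^2)Y=\frac{1+f}{f}\frac Ma+\frac Pa-\mathcal K .$$

Thus $\dot Y/2-Y-\mathcal K+(M+P)/a$ is a rational function of $f$, and it must vanish identically. But at $f=1/2$ we have $Y\simeq 6M/(5a)$ and $\dot Y\simeq-Y$, so this function has the nonzero double pole $-4M/(5a)$. This contradiction shows that, *for every other coupled fluid, $D$ is unique up to normalization.*

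## IV. CPL and other rational parametrizations of the EoS

Let $w(a)$ be any rational function that is unbounded as $a\to\infty$ or as $a\to0$. This class contains the CPL law $w=w_0+w_1(1-a/a_0)$ [18] and the law $w=w_0+w_1(1-a_0/a)$, for $w_1\ne0$.

The functions $c_s^2=w-\dot w/[3(1+w)]$ and $s$ are rational. At the end point where $w$ diverges,

$$c_s^2\simeq w,\qquad s\simeq 3/a,\qquad \dot s\simeq-s,\qquad \ddot s\simeq s. \tag{4.1}$$

In particular $2\dot s-3c_s^2s\not\equiv0$, so (2.16) determines $f$ as a rational function of $a$ and $e=\kappa a^2\varepsilon/2$.

The function $e(a)$ is not algebraic. Indeed, $\dot e/e=-(1+3w)$ is unbounded at the end point, whereas an algebraic function behaves there as a power of $a$. Consequently (2.15) must hold with $a$ and $e$ as independent variables, the dot acting as $a\partial_a-(1+3w)e\partial_e$.

Let $e\to\infty$ at fixed $a$. Then $\dot Y/Y\to-(1+3w)$ and $M/(aY)\to0$. The function $f$ tends to a rational function $f_\infty(a)$, which must obey

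$$\dot f_\infty+f_\infty+f_\infty^2=\tfrac12(1+3w)f_\infty . \tag{4.2}$$

By (2.16) and (4.1), $f_\infty\to3/2$ at the end point. The left-hand side of (4.2) is therefore bounded there, while the right-hand side diverges.

*No fluid of this class is coupled on any time interval, whatever the values of $\Lambda$ and $\mathcal K$.*

## V. Chaplygin gas model

We now take $p=\beta\varepsilon-(1+\beta)A\varepsilon^{-\alpha}$ [19], with $A>0$ and $\xi=(1+\alpha)(1+\beta)>0$. Then

$$\varepsilon=\varepsilon_\infty(1+x)^{1/(1+\alpha)},\qquad h=\frac{(1+\beta)\varepsilon x}{1+x},\qquad c_s^2=\frac{\xi-1+\beta x}{1+x},\qquad x=x_0a^{-3\xi}\neq0 . \tag{5.1}$$

We assume that the Universe expands forever and that $H=\mathcal H/a$ tends to $H_\infty>0$. The case $\alpha=0$ is linear and was settled in Sec. III, so let $\alpha\ne0$.

With $S=sD$, the coupling conditions are

$$H^2(\ddot D+2\dot D)+H\dot H\dot D=\frac{MD}{a^3},\qquad \dot S=\frac{\Gamma}{a^2PH}. \tag{5.2}$$

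Their coefficients are analytic. Hence the relation $ac_s^2S=(1+3c_s^2)D$ extends from any interval to all later times.

In the variable $T=\int d\eta/a$, Eq. (2.10) reads $d^2D/dT^2=MaD$. Since $T_\infty-T\sim a^{-2}$, the coefficient is integrable up to $T_\infty$. Here $\sim$ means asymptotic proportionality with a nonzero constant. It follows that $D\sim1$ or $D\sim a^{-2}$.

Since $P\sim a^{3-3\xi}$, we also have $S\sim1$ or $S\sim a^{3\xi-5}$, with a logarithm in place of the power for $\xi=5/3$. Finally, $s\sim a^{-1}$, except that $s\sim a^{-3}$ for $\xi=2/3$ and $s\sim a^2$ for $\xi=1$. Matching powers in $S=sD$ leaves two possibilities.

*(a) $\xi=2/3$ or $4/3$, with $D\sim1$.* Put $j=5-3\xi$ and $\mu=M/(3H_\infty^2)$. The functions $a^js$, $a^{2-j}P$ and $H^2-2M/(3a^3)$ are even series in $1/a$. The first of Eqs. (5.2) gives $D\propto1+d_2a^{-2}+\mu a^{-3}+\dots$, and so

$$a^jsD\propto1+\text{const}\cdot a^{-2}+\mu a^{-3}+\dots$$

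The second of Eqs. (5.2) gives instead

$$a^jS\propto1+\text{const}\cdot a^{-2}-\frac{j\mu}{j+3}\,a^{-3}+\dots$$

These expansions disagree, because $\mu>0$.

*(b) $\xi=1$, with $D\sim a^{-2}$.* Put $b=1+3\beta$, so that $s=(1+bx)/(\beta ax)$, and let $\nu=\mathcal K/H_\infty^2$. The first of Eqs. (5.2) gives

$$sD\propto1+\frac\nu4a^{-2}+\text{const}\cdot a^{-3}+\frac{\nu^2}{8}a^{-4}+\dots$$

The second gives

$$S=S_\infty+\text{const}\cdot\Gamma\Big(a^{-2}+\frac\nu4a^{-4}+\dots\Big).$$

Comparison requires $\nu^2/8=\nu^2/16$. Hence $\mathcal K=0$, and then $\Gamma=0$. Therefore $D\propto x^{2/3}/(1+bx)$, and the growth equation becomes

$$3b(bx-5)H^2-\frac32(bx-2)(1+bx)\frac{dH^2}{dx}=\frac{M}{x_0}(1+bx)^2, \tag{5.3}$$

where

$$3H^2=\Lambda+\frac{2Mx}{x_0}+\kappa\varepsilon_\infty(1+x)^{1+\beta}. \tag{5.4}$$

For $b=0$, Eq. (5.3) makes $H^2$ linear in $x$, contrary to (5.4). For $b\ne0$, its general solution is

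$$H^2=C\frac{(1+bx)^4}{(bx-2)^2}-\frac{M(1+bx)^2}{9bx_0}.$$

If $C\ne0$, the pole must lie at $x=-1$, which gives the excluded value $\beta=-1$. If $C=0$, then (5.4) is quadratic, so $\beta=1$. Matching its three coefficients leaves exactly one model:

$$\alpha=-\tfrac12,\quad \beta=1,\quad \mathcal K=0,\quad \Lambda=-\tfrac{15}{16}\kappa\varepsilon_\infty,\quad x_0=-\frac{2\bar\rho_c}{3\varepsilon_\infty}. \tag{5.5}$$

*Under the stated assumptions, (5.5) is the only coupled Chaplygin gas with $\alpha\ne0$.* It has $h<0$ and $c_s^2<0$. In particular, the nonlinear $\xi=2/3$ gas selected in [4, 5] satisfies the asymptotic condition (1.1) but is not exactly coupled.

## VI. Stable coupled fluids

The standard models thus give no stable coupled fluid in an accelerating Universe. We can, however, regard (2.11) as an equation for the EoS. For $\Gamma=0$ it says that $S=sD$ is constant, so that

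$$c_s^2=\frac{D}{aS-3D},\qquad \frac{dc_s^2}{d\ln a}=-(1-f)\,c_s^2(1+3c_s^2). \tag{6.1}$$

By (2.14), the fluid is then at rest in the longitudinal gauge while the dust moves through it.

The second of Eqs. (6.1), Eq. (2.15), the Friedmann equation and the conservation laws $\dot\varepsilon=-3h$, $\dot h=-3(1+c_s^2)h$ form a closed system. At $a=a_*$ we choose any data such that

$$h_*>0,\qquad 0<c_{s*}^2\le1,\qquad 0\le f_*\le1,\qquad (\Lambda-\kappa p_*)a_*^2>\max(0,3\mathcal K). \tag{6.2}$$

The functions $h$ and $c_s^2$ cannot reach zero at finite $a$, because their equations have them as factors. Hence $\dot p=-3c_s^2h<0$ and $\varepsilon>-p\ge-p_*$. With $U$ given by the first expression in (3.2), it follows that

$$3Y>(\Lambda-\kappa p_*)a^2-3\mathcal K>0,\qquad U>(\Lambda-\kappa p_*)a^2-2\mathcal K>0 .$$

Eq. (2.15) gives $\dot f=M/(aY)>0$ at $f=0$, and $\dot f=-U/Y<0$ at $f=1$. Thus $f$ stays in $[0,1]$, and by (6.1) $c_s^2$ does not increase.

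All four unknowns $\varepsilon,h,c_s^2,f$ are therefore bounded, and $Y$ stays away from zero. The solution exists for all $a\ge a_*$ and has $0<c_s^2\le1$. Since $\varepsilon$ decreases strictly, the solution defines a smooth EoS $p(\varepsilon)$ on $\varepsilon_\infty<\varepsilon\le\varepsilon_*$.

The Hubble rate tends to $H_\infty>0$, so the remaining conformal time is finite. The pair $(D,aD')$ obeys a linear system with bounded coefficients. For $D_*>0$, both components increase to finite positive limits. By (6.1), $ac_s^2$ tends to a positive constant, and then so does $P$. Consequently $h\sim a^{-3}$ and $p\to-\varepsilon_\infty$. For $\Lambda=0$, condition (6.2) requires $p_*<0$, and the fluid itself is dark energy with $w\to-1$.

*Every set of data (6.2) defines a coupled fluid with $h>0$ and $0<c_s^2\le1$ for the entire future.*

The late-time law $c_s^2\propto1/a$ also underlies Nusser's solvable Newtonian model of gas and dark matter [20]. Here it is the limiting form of the relativistic law (6.1).

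## VII. Gravitational potential

Where $D\ne0$, the solution (2.14) satisfies the Helmholtz equation

$$\Delta\Phi-\frac{\Phi}{\lambda^2}=\frac{\kappa}{2a}\,\delta\rho_c, \tag{7.1}$$

$$\frac1{\lambda^2}=\frac FD=3\mathcal H^2f+\frac{3M}{a}-3\mathcal K-\frac{\kappa a^2}{2}\sum\frac{h_I}{c_I^2}. \tag{7.2}$$

Only the dust distribution appears as a source, although no velocity has been neglected. Without fluids and for $\mathcal K=0$, the physical length $a\lambda$ is the effective screening length of [12].

Let $\mathcal K=0$ and $\lambda^2>0$. At an instant when the dust consists of point masses $m_i$, the potential is

$$\Phi=-\frac{G_N}{a}\sum_i\frac{m_i}{|\mathbf r-\mathbf r_i|}\,e^{-|\mathbf r-\mathbf r_i|/\lambda}+\frac{4\pi G_N\bar\rho_c\lambda^2}{a}. \tag{7.3}$$

The corresponding curved-space kernels are given in [2]. Integrating (7.1) over a compact space or a periodicity cell, where $\delta\rho_c$ has zero mean, we find that the averages of $\Phi$ and $\delta\varepsilon_I$ vanish whenever $\lambda^{-2}\ne0$.

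For $\Gamma=0$, Eq. (2.13) gives the simple law $\lambda^2\propto D$. For the stiff fluid of Sec. III, $\lambda^{-2}=5M/a$. For $w=-1/3$, Eq. (2.12) reads $F=(3\mathcal H^2/a)(aD/\mathcal H)'$, so the growing mode has

$$\lambda^2=\frac{\mathcal H}{3a}\int_0^a\frac{da}{\mathcal H^3}.$$

This is the formula of [12], with the fluid included in $\mathcal H$.

For the fluids of Sec. VI, $\lambda^{-2}$ never changes sign. For $\mathcal K\le0$ it is positive if

$$h_*<3c_{s*}^2\,\bar\rho_c/a_*^3 ,$$

which is compatible with (6.2). Near a galaxy $\Phi<0$, so $\delta\varepsilon=-h\Phi/c_s^2>0$. *These fluids accumulate around galaxies, and the potential is exactly screened.* The fluid term in (7.2) lengthens the range; the screening comes from the dust and its motion. Eq. (1.1) cannot describe this situation for $\mathcal K\ge0$. There, screening requires $E=-h/c_s^2>0$, which means a depletion of the fluid and a negative $h$ or $c_s^2$.

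We can now trace the transition to the mechanical approach. From (2.1),

$$(a^2E)'=-\frac2\kappa Ps' .$$

Dropping the velocities in (2.14) means setting $\Gamma=0$ and $D'=0$, which is possible only if $M$ is neglected in (2.10). Our condition then becomes $s'=0$, that is, $E=\bar A/a^2$. Likewise, (7.2) can be written as

$$\lambda^{-2}=\Big(\frac{\kappa a^2E}{2}-3\mathcal K\Big)+\frac{3M}{a}+3H\,\frac{aD'}{D}. \tag{7.4}$$

The bracket is the mechanical expression (1.1), and the second term dies out. The last term does not. If $H\to H_\infty>0$ and initially $D>0$, $D'\ge0$, then $D$ and $aD'$ have finite positive limits, as in Sec. VI. Hence *the velocities shorten the screening length even in the limit $a\to\infty$.*

## VIII. Deviations from the coupled state

We finally take arbitrary fluids with $h_I>0$ and $c_I^2>0$, without imposing (2.11). Fix a compact time interval beginning at $\eta_*$, and a solution $D>0$ of (2.10) on it. For a mode with $\Delta=-k^2$, write $u=Dq$ and $W=aD^2q'$. Eqs. (2.7) and (2.8) become

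$$W'=aD\sum P_Ic_I^2X_I,\qquad (aP_IX_I')'+k^2aP_Ic_I^2X_I=Q_Iq+B_IW+\frac{P_Is_I}{D}W', \tag{8.1}$$

where $B_I=P_I(s_ID)'/D^2+(P_Is_I/D)'$. Thus $Q_I$ is precisely the force that drives the fluid out of the coupled state.

Let $\omega=\sqrt{1+k^2}$, $Z_I=aP_Ic_I$ and $R_I=Q_I/(aP_Ic_I^2)$. In the variables

$$\tilde X_I=X_I-\frac{R_Iq}{\omega^2},\qquad \Pi_I=\frac{X_I'}{c_I\omega},$$

the second of Eqs. (8.1) reads

$$\tilde X_I'=c_I\omega\Pi_I-\frac{(R_Iq)'}{\omega^2},\qquad 
\Pi_I'=-c_I\omega\tilde X_I-\frac{Z_I'}{Z_I}\Pi_I+\frac{aP_Ic_I^2X_I+B_IW+P_Is_IW'/D}{\omega Z_I}. \tag{8.2}$$

Define

$$\mathcal N^2=\sum\big(|\tilde X_I|^2+|\Pi_I|^2\big)+|W|^2+|q-q_*|^2,\qquad \|R\|=\sum\sup\big(|R_I|+|R_I'|\big).$$

The terms proportional to $\omega$ cancel in $(\mathcal N^2)'$. After $W'$ is eliminated by (8.1), all remaining coefficients are bounded uniformly in $k$. Hence $\mathcal N'\le C\mathcal N+C\|R\||q_*|/\omega^2$, and Gronwall's inequality gives

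$$\mathcal N\le C\Big(\mathcal N_*+\frac{\|R\|\,|q_*|}{1+k^2}\Big). \tag{8.3}$$

The constants depend on the background and on $D$, but not on $k$ or the solution.

Take hydrostatic initial data, $X_I=X_I'=W=0$, with $q_*=1$. Then $X_I$, $W$ and $q-1$ are all $O(k^{-2})$. Eq. (2.9) reads

$$\frac\kappa2\delta\rho_c=-(k^2+\lambda^{-2})u-\frac{3\mathcal HW}{aD}-\sum P_IX_I .$$

Therefore, as $k\to\infty$,

$$\delta\varepsilon_I=-\frac{h_I}{c_I^2}\big[1+O(k^{-2})\big]\Phi,\qquad 
\frac{\kappa\,\delta\rho_c}{2a}=-\big[k^2+\lambda^{-2}+O(k^{-2})\big]\Phi . \tag{8.4}$$

So (7.2) gives the correct leading correction to Poisson's equation for all such fluids, including radiation.

The first estimate in (8.4) is sharp. By (8.1), $k^2X_I\to R_I$ in the sense of distributions in time, since the other terms tend to zero. Thus $X_I$ cannot be $o(k^{-2})$ uniformly in time unless $Q_I\equiv0$. *For these data, the quasi-static relation is either exact for all fluids, or has an error of order exactly $k^{-2}$ for at least one of them.*

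For the fluids of Sec. VI we have $R=0$, and (8.3) extends to $a=\infty$. Indeed, the remaining conformal time is finite, and $D$, $P$, $ac_s^2$ and $H$ are bounded above and away from zero. The functions $D'$, $P'=-3(ac_s^2)HP$, $B=S(P/D^2)'$ and $1/Z$ are also bounded. Finally, (6.1) gives $-Z'/Z\le\frac92\,ac_s^2H$, and only this upper bound is needed in the estimate. Hence

$$\mathcal N\le C\,\mathcal N_*\qquad\text{for all }k\text{ and all }a\ge a_* .$$

*The coupled state of these fluids is linearly stable, uniformly in scale and in time.*

## IX. Conclusions

We have solved the problem posed in [5] for linear scalar perturbations. With peculiar velocities retained, and at any scale, epoch and curvature, barotropic fluids are coupled to the inhomogeneities exactly when a nonzero solution of $(aD')'=MD$ satisfies $[aP_I(s_ID)']'=0$. The potential then obeys the Helmholtz equation (7.1), with the screening length (7.2) and zero average.

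The exact condition confirms the $w=-1/3$ fluid and the exclusion of the CPL model. It adds the stiff fluid in a flat Universe with $\Lambda=0$, and it removes the nonlinear $\xi=2/3$ Chaplygin gas. It also yields stable, causal dark energy fluids which accumulate around galaxies. For all other fluids with $h>0$ and $c_s^2>0$, it controls the error of the quasi-static approximation.

These results have definite limits. The equations are linear, so (7.3) gives the field of point masses at a given instant and does not describe their nonlinear orbital motion. The EoS of Sec. VI is tuned to the growth of the dust, and we have shown that its coupled state is stable, not that it is an attractor. It would be interesting to compare this family with observations and to extend the condition to scalar fields and interacting dark components.
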